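\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{Trapped Lines of Descent and the Classification of
Branching Random Walks in an iid Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\"uller's classification of Branching Random
Walks in Random Environment (BRWRE) on Cayley Graphs: the process is
transient if the largest mean offspring is at most the inverse spectral
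radius, and strongly recurrent otherwise. The main step is a $0$-$1$ law
for the event that some line of descent stays in a finite set. The proof
needs only the extinction criterion for single-type Galton-Watson
processes and L\'evy's $0$-$1$ law. We also show, by means of a
determinant, that the spectral radius depends only on the convex hull of
the support, and we recover the explicit criterion on $\Z^d$.
\end{abstract}

\section{Introduction}

In a Branching Markov Chain (BMC) every particle is replaced, after one
unit of time, by a random positive number of children, and each child
takes one step of an underlying Markov Chain. The law of the number of
children may vary from site to site. Write $\alpha(x)$ for the probability
that the process started from one particle in $x$ occupies $x$ infinitely
often. The BMC is \emph{transient} if $\alpha\equiv0$ and \emph{strongly
recurrent} if $\alpha\equiv1$. In an inhomogeneous medium neither need
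hold, see \cite{GM}.

M\"uller \cite[Theorem 3.3]{M} showed that there is no intermediate regime
for the Branching Random Walk in Random Environment (BRWRE) on a Cayley
Graph, and he located the transition. Let $m^*$ be the largest mean
offspring that the environment allows and $\rho$ the spectral radius of
the underlying walk. Then the BRWRE is transient if $m^*\le1/\rho$ and
strongly recurrent otherwise. The purpose of this note is a simpler proof
of this result, which is Theorem \ref{thm:main} below.

The proof in \cite{M} uses three equivalent criteria for transience,
superharmonic functions and couplings. These can be bypassed with embedded
Galton-Watson processes, see \cite{Mrec,GMPV,Z}, and we do the same in
Lemma \ref{lem:gw}. What remains is to pass from $\alpha>0$ to
$\alpha\equiv1$. The known arguments rest on the \emph{seeds} of Comets and
Popov \cite{CP}, finite regions in which the process can survive unaided.
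The shortest version we know is that of Gantert, M\"uller, Popov and
Vachkovskaia \cite[Section 3.1]{GMPV}, written for $\Z$. It obtains seeds
from finite approximations of the spectral radius and multi-type branching
processes, and selects those whose survival probability exceeds a fixed
bound. It then partitions the space into boxes, argues that infinitely many
good seeds are visited, and extracts from them a sequence of independent
branching processes. In \cite{M,Mcrit,GMPV} this last construction is
outlined, with a reference to the lattice argument of \cite{CP}. See
\cite{Mrec} for a general treatment of strong recurrence by seeds.

We keep the idea of a seed, and the familiar fact that the unvisited part
of the environment is still iid, but dispense with the construction. We
show directly that the event that some line of descent stays in a finite
set has annealed probability $0$ or $1$, see Theorem \ref{thm:01}. Take a
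smallest set $B$ that can hold a line of descent. By minimality it can do
so from each of its points. Hence, whenever the process first touches a
translate of $B$, at whatever point, the conditional probability of our
event is bounded below, and L\'evy's $0$-$1$ law finishes the proof. (For
martingale convergence as a tool in $0$-$1$ laws for a single walk, compare
\cite{Ze}.) We never have to locate a seed or make different attempts
independent. The translates may overlap, so the geometry of the group plays
no role, and no uniform ellipticity is needed.

The proof of Theorem \ref{thm:main} is self-contained apart from two
textbook facts stated in Section \ref{sec:bmc}. After it we recover the two
complements given in \cite{M}: the invariance of $\rho$ under passing to
the convex hull of the support, where a determinant replaces dynamic
programming, and the explicit criterion on $\Z^d$.

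\section{Preliminaries}

Let $G$ be an infinite group with identity $o$ and a finite symmetric
generating set $S$. Balls are taken in the Cayley Graph, whose edges join
$x$ to $xs$ for $s\in S$. A family $\omega=(\omega_x)_{x\in G}$ of
probability measures on $S$ defines a transition matrix $P_\omega$ by
$p_\omega(x,xs):=\omega_x(s)$. We take the $\omega_x$ iid with law $Q$, and
write $\K$ for the support of $Q$ and $\hat\K$ for its convex hull. We
assume that $P_\omega$ is almost surely irreducible. In \cite{M} this is
ensured by a uniform ellipticity condition.

For a substochastic matrix $P$ with $n$-step entries $p^{(n)}(x,y)$ put
\begin{equation}\label{eq:rad}
 \rho(P):=\sup_{x}\,\sup_{n\ge1}\ p^{(n)}(x,x)^{1/n}.
\end{equation}
As $p^{(kn)}(x,x)\ge p^{(n)}(x,x)^k$, the inner supremum is also a
$\limsup$. For irreducible $P$ this $\limsup$ is positive and independent
of $x$, and $\rho(P)$ is the usual spectral radius, see \cite[\S1]{W}. Set
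$$\rho:=\sup_{\sigma\in\K^G}\rho(P_\sigma)\in(0,1].$$
The following lemma identifies $\rho$. The argument is essentially that of
\cite[Lemma 2.2]{M}.

\begin{lem}\label{lem:rho}
For each $t\in(0,\rho)$ there is a $k\ge1$ such that
$p^{(k)}_\omega(o,o)>t^k$ with positive probability. Moreover,
$\rho(P_\omega)=\rho$ almost surely.
\end{lem}

\begin{proof}
By the definition of $\rho$ and a translation, $p_\sigma^{(k)}(o,o)>t^k$
for some $k$ and $\sigma\in\K^G$. The left side is a continuous function of
finitely many coordinates, each in the support of $Q$. This gives the first
claim. Among the events $\{p_\omega^{(k)}(x,x)>t^k\}$, $x\in G$, which all
have the same probability, there is an infinite independent family. So
almost surely one of them occurs, and $\rho(P_\omega)>t$. Let
$t\uparrow\rho$. Finally, $\rho(P_\omega)\le\rho$ because $\omega\in\K^G$
almost surely.
\end{proof}

\subsection{Branching Markov Chains}\label{sec:bmc}

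In this subsection the environment $\xi=(\omega_x,\mu_x)_{x\in G}$ is
fixed. Here $P_\omega$ is irreducible and $\mu_x$ is a probability measure
on $\{1,2,\dots\}$ with finite mean $m(x)$. A particle in $x$ is replaced
by $k$ children with probability $\mu_x(k)$, and each child is placed in
$y$ with probability $p_\omega(x,y)$, all these choices being independent.
Let $\P_{\xi,x}$ be the law of the process started from one particle in
$x$. Let $\F_n$ be generated by the genealogy and the positions of the
particles up to time $n$. Every generation is finite and nonempty.

\begin{defn}
Let $\alpha(x)$ be the $\P_{\xi,x}$-probability that $x$ is occupied at
infinitely many times. The BMC is \emph{transient} if $\alpha(x)=0$ for all
$x$ and \emph{strongly recurrent} if $\alpha(x)=1$ for all $x$.

A \emph{line of descent} is an infinite sequence of particles, each a child
of the one before. For $B\subset G$ let $T_B$ be the event that some line
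of descent of the initial particle lies entirely in $B$. Let $T$ be the
union of the $T_B$ over all finite $B$. On $T$ we say that a line is
\emph{trapped}.
\end{defn}

Since generations are finite, $T_B$ is the event that the process survives
when all particles outside $B$ are killed. In particular,
$\P_{\xi,x}(T_B)$ depends only on the environment in $B$.

We use two classical facts, see \cite[Chapter 4]{D}.
\begin{itemize}
\item[(GW)] A Galton-Watson process with offspring variable $Y$ survives
with positive probability if $\E Y>1$. It dies out almost surely if
$\E Y\le1$ and $\P(Y=1)<1$.
\item[(L)] If $A\in\sigma(\bigcup_n\F_n)$, then
$\P(A\mid\F_n)\to\mathbf 1_A$ almost surely. Thus $A$ occurs almost surely
on the event $\{\limsup_n\P(A\mid\F_n)>0\}$.
\end{itemize}

The next two lemmas are known in substance. For the first compare
\cite[Lemma 3.3]{BP}, and for the second \cite{GM,Mrec} and
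\cite[Theorem 4.1]{Z}.

\begin{lem}\label{lem:spread}
Almost surely, if one site is occupied infinitely often, then every site
is.
\end{lem}

\begin{proof}
Fix sites $y,z$ and an integer $N$, and choose $l\ge1$ with
$p_\omega^{(l)}(y,z)>0$. Let $A$ be the event that $z$ is occupied after
time $N$. If $y$ is occupied at time $n\ge N$, then following first
children from there gives $\P_{\xi,x}(A\mid\F_n)\ge p_\omega^{(l)}(y,z)$.
By (L), $A$ occurs almost surely if $y$ is occupied infinitely often. There
are only countably many triples $y,z,N$.
\end{proof}

Let $u_n(x)$ be the expected number of particles in $x$ at time $n$ under
$\P_{\xi,x}$. Sorting them by the path of their ancestors gives
\begin{equation}\label{eq:mean}
 u_n(x)=\sum_{x=x_0,x_1,\dots,x_n=x}\ \prod_{i=0}^{n-1}
 m(x_i)\,p_\omega(x_i,x_{i+1}).
\end{equation}

\begin{lem}\label{lem:gw}
\begin{enumerate}
\item[(i)] If $u_k(x)>1$ for some $k$, then $\P_{\xi,x}(T)>0$.
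\item[(ii)] If $u_n(x)\le1$ for all $n$, and $m(y)>1$ for some $y$, then
$\alpha(x)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At the times $k,2k,3k,\dots$ kill all particles that are not in $x$.
The survivors at these times form a Galton-Watson process with mean
$u_k(x)>1$. If it survives, some line of descent stays in the ball of
radius $k$ around $x$.

(ii) Let $Y_j$ count the particles in $x$, of any generation, that have
exactly $j$ strict ancestors in $x$. Then $(Y_j)_{j\ge0}$ is a
Galton-Watson process, and $\sum_jY_j$ is the total number of visits to
$x$. Let $f_n$ be the contribution of generation $n$ to $\E_{\xi,x}Y_1$.
Cutting the paths in \eqref{eq:mean} at their returns to $x$ shows that,
for $0<z<1$,
$$\sum_{j\ge0}\Big(\sum_{n\ge1}f_nz^n\Big)^j=\sum_{n\ge0}u_n(x)z^n<\infty.$$
So $\sum_nf_nz^n<1$, and letting $z\uparrow1$ gives $\E_{\xi,x}Y_1\le1$.
Also $Y_1\ge2$ with positive probability: a line can go from $x$ to $y$
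without returning to $x$, split in $y$, and send two branches back to $x$.
By (GW), $\sum_jY_j<\infty$ almost surely.
\end{proof}

\section{BRWRE on Cayley Graphs}

Now let the $\mu_x$ be iid with law $\widetilde Q$ and independent of
$\omega$, and let $\Theta$ be the law of $\xi$. Let $m^*$ be the supremum
of the means of the laws in the support of $\widetilde Q$. The mean is
lower semicontinuous under pointwise convergence, so $m^*$ is also the
essential supremum of $m(o)$. As in \cite{M} we assume $m^*>1$, and we
allow $m^*=\infty$. The annealed law is
$$\P_x:=\int\P_{\xi,x}\,\Theta(d\xi).$$
The $\sigma$-fields $\F_n$ still record only the particles, not the
environment. We begin with the $0$-$1$ law.

\begin{thm}\label{thm:01}
The annealed probability $\P_o(T)$ that a line is trapped is $0$ or $1$.
\end{thm}

\begin{proof}
Suppose $\P_o(T)>0$. There are countably many finite sets, so we can choose
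a finite $B$ of least cardinality such that $\P_a(T_B)>0$ for some $a$.
Then
$$c:=\min_{b\in B}\P_b(T_B)>0.$$
Indeed, suppose $\P_b(T_B)=0$ with $b\in B$. Then $\P_{\xi,b}(T_B)=0$ for
$\Theta$-a.a.\ $\xi$, so almost surely no particle in $b$ starts a line of
descent in $B$. Hence $\P_a(T_{B\setminus\{b\}})=\P_a(T_B)>0$, contrary to
minimality.

Call a time $n$ \emph{fresh} if some translate $yB$ contains a particle at
time $n$ and contained none before. Let $H$ be one of the countably many
histories of the process up to time $n$, and suppose that in $H$ the time
$n$ is fresh, with a particle in $yb\in yB$. If this particle starts a line
of descent in $yB$, then $T$ occurs. Now $\P_{\xi,o}(H)$ depends only on
the environment at the sites occupied before time $n$, while
$\P_{\xi,yb}(T_{yB})$ depends only on the environment in $yB$. These two
sets are disjoint. The Markov property, independence and translation
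invariance therefore give
$$\P_o(H\cap T)\ \ge\ \int\P_{\xi,o}(H)\,\P_{\xi,yb}(T_{yB})\,\Theta(d\xi)
 \ =\ \P_o(H)\,\P_b(T_B)\ \ge\ c\,\P_o(H).$$
That is, $\P_o(T\mid\F_n)\ge c$ whenever $n$ is fresh.

If the process visits only finitely many sites, then $T$ occurs, since
every particle has a child. Otherwise it meets infinitely many translates
of $B$, but only finitely many by any given time. Then there are infinitely
many fresh times, and $T$ occurs almost surely by (L).
\end{proof}

The classification follows.

\begin{thm}[M\"uller \cite{M}]\label{thm:main}
For $\Theta$-a.a.\ environments the BRWRE is transient when
$m^*\le1/\rho$, and strongly recurrent when $m^*>1/\rho$.
\end{thm}

\begin{proof}
Let $m^*\le1/\rho$. Almost surely $\omega\in\K^G$, $m(x)\le m^*$ for all
$x$, and $m(y)>1$ for some $y$. By \eqref{eq:mean} and \eqref{eq:rad},
$$u_n(x)\le(m^*)^n\,p_\omega^{(n)}(x,x)\le(m^*\rho)^n\le1
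 \qquad\text{for all }n\text{ and }x,$$
so Lemma \ref{lem:gw}(ii) gives transience.

Let $m^*>1/\rho$. Choose $t$ with $1/m^*<t<\rho$ and take $k$ from Lemma
\ref{lem:rho}. By independence, with positive probability both
$p_\omega^{(k)}(o,o)>t^k$ and $m(x)>1/t$ throughout the ball of radius $k$
around $o$. In that case $u_k(o)>1$ by \eqref{eq:mean}. Thus $\P_o(T)>0$ by
Lemma \ref{lem:gw}(i), and $\P_o(T)=1$ by Theorem \ref{thm:01}. By
translation invariance and Fubini's theorem, $\Theta$-a.a.\ $\xi$ satisfy
$\P_{\xi,x}(T)=1$ for all $x$. A trapped line visits some site infinitely
often, so $\alpha\equiv1$ by Lemma \ref{lem:spread}.
\end{proof}

\begin{rem}
The independence of $\omega$ and $\mu$ was used only to check that
$u_k(o)>1$ with positive probability. If merely the pairs
$(\omega_x,\mu_x)$ are iid, the same proof gives transience when
$u_n(o)\le1$ almost surely for all $n$, and strong recurrence otherwise.
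Compare \cite{Mcrit}.
\end{rem}

Next we show that $\rho$ depends on $Q$ only through $\hat\K$. This is due
to Varadhan \cite{V} on $\Z^d$ and is \cite[Theorem 3.4]{M} on Cayley
Graphs. The underlying fact about finite matrices whose rows vary
independently is known, see for instance \cite{P}. We derive it by the
standard device of testing a multi-affine function at extreme points.

\begin{thm}\label{thm:hull}
We have $\rho=\sup\{\rho(P_\sigma):\ \sigma\in\hat\K^G\}$.
\end{thm}

\begin{proof}
For finite $B$ let $P_\sigma^B$ be the restriction of $P_\sigma$ to
$B\times B$. By the Perron-Frobenius theorem, applied to the irreducible
diagonal blocks, $\rho(P_\sigma^B)$ is the largest real eigenvalue of
$P^B_\sigma$. Characteristic polynomials are monic, so
\begin{equation}\label{eq:det}
 \rho(P_\sigma^B)\le\rho\quad\Longleftrightarrow\quad
 \det(tI-P_\sigma^B)>0\ \text{ for all }t>\rho.
\end{equation}
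The left side holds for all $\sigma\in\K^G$. The determinant is affine in
each $\sigma_x$ separately, because $\sigma_x$ enters only the row $x$.
Taking convex combinations at one site of $B$ after another, we see that
the right side of \eqref{eq:det} holds for all $\sigma\in\hat\K^G$. With
$B$ the ball of radius $n$ around $x$, this yields
$p_\sigma^{(n)}(x,x)\le\rho(P_\sigma^B)^n\le\rho^n$. Hence
$\rho(P_\sigma)\le\rho$. The reverse inequality follows from
$\K\subset\hat\K$.
\end{proof}

\subsection{BRWRE on $\Z^d$}

For completeness we deduce the explicit criterion on $G=\Z^d$, by the
minimax argument of \cite{V,M}. Put
$$\phi(p,\theta):=\sum_{s\in S}p(s)\,e^{\langle\theta,s\rangle},\qquad
 r:=\sup_{p\in\hat\K}\,\inf_{\theta\in\R^d}\phi(p,\theta).$$
We quote two facts. First, an irreducible homogeneous walk with finitely
supported step law $p$ has spectral radius $\inf_\theta\phi(p,\theta)$, see
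\cite[\S8]{W}. Second, the supremum and the infimum in $r$ may be
exchanged, because $\hat\K$ is compact and convex and $\phi$ is continuous,
affine in $p$ and convex in $\theta$, see \cite{S}.

\begin{cor}
On $\Z^d$ we have $\rho=r$. Thus, for $\Theta$-a.a.\ environments, the
BRWRE is transient when $m^*r\le1$ and strongly recurrent when $m^*r>1$.
\end{cor}

\begin{proof}
For $\sigma\in\K^G$ and $\theta\in\R^d$, induction on $n$ gives
$$p_\sigma^{(n)}(x,x)\le\sum_yp_\sigma^{(n)}(x,y)\,
 e^{\langle\theta,y-x\rangle}\le\Big(\max_{p\in\hat\K}\phi(p,\theta)\Big)^n.$$
Hence $\rho\le\inf_\theta\max_p\phi(p,\theta)=r$. Conversely, the mean
$\bar p\in\hat\K$ of $Q$ is the step law of an irreducible walk, since
$P_\omega$ is almost surely irreducible. The same is then true of
$p_\eps:=(1-\eps)p+\eps\bar p$ for $p\in\hat\K$ and $0<\eps<1$. Theorem
\ref{thm:hull}, applied to the constant family $\sigma_x=p_\eps$, gives
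$$\rho\ge\inf_\theta\phi(p_\eps,\theta)\ge(1-\eps)\inf_\theta\phi(p,\theta).$$
Letting $\eps\downarrow0$ and taking the supremum over $p$ shows
$\rho\ge r$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
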